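# Cavity-Free Antiresonances Control the Polaritonic Inversion of Solvation Shells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collective strong coupling can invert the transition density of the molecules around a solute, an effect known so far from numerical examples. For the Pauli–Fierz Hamiltonian of $N_e$ molecules grouped into correlated, disordered and excitonically coupled clusters, we prove that the local transition density of a polariton is proportional to the cavity-free linear response, with an error of order $1/N_e$. The inversion therefore occurs at an antiresonance of the bare aggregate. We obtain its threshold in closed form and determine which polariton branch carries it. The inverted amplitude scales as $N_e^{-1/2}$ however few solutes are present, and the local polarizability of the shell tends to its cavity-free value.

---

Molecules that share a confined optical mode form polaritons, and experiments in this regime report altered solvent polarity and self-assembly [1,2]. Since polaritons are delocalized while solvation is local, theory has looked for local signatures near impurities [3]. Castagnola, Haugland, Ronca, Koch and Schäfer found one with QED coupled cluster and a Tavis–Cummings (TC)–Kasha model [4]. In a hydrogen chain containing a solute P, the transition density of the first shell A1 changes sign as the collective coupling grows. This happens in the lower polariton (LP) of an H-aggregate and in the middle polariton (MP) of a J-aggregate. They argued that the effect decays with the number of solutes rather than the number of molecules, and that it signals a modified polarizability. The inversion was later reproduced with a harmonic description of the distant molecules [5]. Both studies locate it numerically.

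A separate line of work expresses the response of a large cavity system through the bare susceptibility, using embedding, large-$N$ expansions or harmonic surrogates [6–10]. The dispersion relation used below is standard in that work. Static local polarizabilities have also been obtained analytically for a dilute gas of harmonic molecules [11].

In this letter, we prove such a reduction for local transition densities, with an error bound and without the two-level, harmonic or rotating-wave approximation for the light–matter coupling. We use it to determine when the inversion exists, where it occurs and how large it is. All results are analytic, and the proofs are in the Supplemental Information (SI).

*Modelling a Solvent of Correlated Clusters –* We divide the sample into $M$ clusters with fixed nuclei. A cluster may be one solvent molecule or a solute with several shells, and no two need be alike. In atomic units,

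$$H=\sum_r h_r+\sum_{r\ne s}V_{rs}+\frac{p^2}{2}+\frac12(\omega_cq-\lambda D)^2,\qquad D=\sum_r d_r. \tag{1}$$

We make three assumptions.

1. Each $h_r$ is a real many-electron Hamiltonian in an arbitrary finite basis. It has a nondegenerate ground state $|0\rangle$ at zero energy and a gap of at least $\Delta$. The real dipole operator $d_r$ along the polarization obeys $\|d_r\|\le\bar d$. Its ground-state mean is removed by shifting $q$.
2. Clusters exchange excitations through $V_{rs}=\sum_{a,b\ne0}(t_{rs})_{ab}\,|a\rangle\langle0|_r\,|0\rangle\langle b|_s$, with real $t_{sr}=t_{rs}^T$ and $\sum_s\|t_{rs}\|\le\kappa<\Delta$.
3. The collective coupling is bounded, $M\lambda^2\le K$, but need not be small.

Correlation, exchange and dispersion are thus exact within each cluster. The replicated aggregates of Ref. [4] correspond to $t_{rs}=0$. For clusters of bounded size, the thermodynamic limit has $\lambda\propto N_e^{-1/2}$.

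Let $\mathsf h$ be the matter Hamiltonian restricted to states with one excited cluster. For a real observable $A$ of one cluster, or a sum of such observables, subtract the ground-state mean. The cavity-free response of $A$ to a uniform field is then

$$\chi_A(\omega)=\langle0|A\,[(\mathsf h-\omega)^{-1}+(\mathsf h+\omega)^{-1}]\,D|0\rangle, \tag{2}$$

and $\alpha=\chi_D$ is the polarizability of the sample.

We fix $\zeta>0$ and call a frequency $z$ *off resonance* if $\sum_s\|[(\mathsf h\mp z)^{-1}]_{rs}\|\le1/\zeta$ for all $r$. By the Neumann series, it suffices that $\pm z$ lie at least $\kappa+\zeta$ from all cluster excitation energies. We denote the ground state of $H$ by $\Psi$ and its energy by $E_0$.

**Result 1.** *Let $\Omega\ge\zeta$ be an off-resonant solution of*

$$\Omega^2[1+\lambda^2\alpha(\Omega)]=\omega_c^2. \tag{3}$$

*For small $\lambda$ there is a normalized state $\Phi$, composed of eigenstates with excitation energies within $\zeta/2$ of $\Omega$, such that $\|(H-E_0-\Omega)\Phi\|=O(\lambda)$. For every real observable $A$ of any one cluster,*

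$$\langle\Phi|A|\Psi\rangle=\lambda\sqrt{\mathcal Z}\,\chi_A(\Omega)+O(\lambda^2\|A\|),\qquad \frac1{\mathcal Z}=\frac{2\omega_c^2}{\Omega^3}+\lambda^2\alpha'(\Omega). \tag{4}$$

*The constants depend only on $\Delta,\kappa,\bar d,K,\omega_c,\Omega$ and $\zeta$.*

The state $\Phi$ is the polariton, on any branch. It is an exact eigenstate whenever the window contains a single level. Taking $A$ to be the electron density shows that the shape of the local transition density depends on the cavity only through $\Omega$.

*Inversion of the Solvation Shell –* Let $\chi_I$ be the response of the dipole of molecule $I$. By Eq. (4), its transition dipole inverts when $\Omega$ crosses an off-resonant frequency $\omega_*$ at which $\chi_I$ passes through zero. This antiresonance belongs to the bare aggregate. With $\bar\alpha=\alpha/M$, Eq. (3) gives the critical collective coupling

$$(M\lambda^2)_c=\frac{\omega_c^2-\omega_*^2}{\omega_*^2\,\bar\alpha(\omega_*)}. \tag{5}$$

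One cavity-free response calculation therefore fixes the *ab initio* threshold for every cavity frequency.

A simple condition guarantees that $\omega_*$ exists. Suppose that $\chi_I(0)>0$ and that, in the lowest bright excitation $E_1$, the transition dipole of $I$ opposes the total one. Then $\chi_I\to-\infty$ as $\omega\uparrow E_1$, so $\chi_I$ changes sign at some $\omega_*<E_1$. Below $E_1$, the left side of Eq. (3) increases with both $\Omega$ and $M\lambda^2$. The LP thus falls from $\min(\omega_c,E_1)$ to zero as the coupling grows, and it crosses $\omega_*$ if and only if $\omega_c>\omega_*$.

In the TC–Kasha model, the corresponding statements are exact at every system size. Consider $N_{rep}$ copies of an aggregate with exciton matrix $\mathsf h_{ij}=\varepsilon_i\delta_{ij}+J_{ij}$, where $J_{ii}=0$. We choose phases so that the photon couplings satisfy $g_i\ge0$. The eigenvalue equations for a polariton of energy $E$ give

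$$y=(\mathsf h-E)^{-1}g,\qquad c_i=\frac{y_i}{\sqrt{1+N_{rep}\,y^Ty}},\qquad \omega_c-E=N_{rep}\,g^Ty. \tag{6}$$

An inversion is a zero $E_*$ of $y_I$, and the last equation gives its threshold.

For an arbitrary geometry, define

$$\delta=\min_{j\ne P}(\varepsilon_j-\varepsilon_P),\qquad k=\Big(1+\max_j\frac{g_j}{g_I}\Big)\max_i\sum_j|J_{ij}|,\qquad \beta=\frac{k^2}{\delta-2k}.$$

**Result 2.** *Let $g_I>0$, $\delta>2k$ and $|J_{IP}|g_P/g_I>2\beta$. Below $\varepsilon_P+\delta-k$, the function $y_I$ has exactly one zero $E_*$ and one pole $E_1$, and it is negative precisely between them. They satisfy*

$$|E_*-\varepsilon_P+J_{IP}\,g_P/g_I|\le\beta,\qquad |E_1-\varepsilon_P|\le\beta. \tag{7}$$

Hence the zero lies on the LP side of $E_1$ if $J_{IP}>0$ and on the MP side if $J_{IP}<0$. Reference [4] anticipated that a realistic shell would share the effect between the two branches. For weak Coulomb coupling, Result 2 gives the rule molecule by molecule. With parallel point dipoles, equatorial neighbors invert in the LP and axial neighbors in the MP.

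Ordered aggregates need no weak-coupling condition. Consider a periodic lattice of $N$ sites in any dimension, with $n$ equivalent nearest neighbors, transfer coupling $J$ and photon coupling $g$. All sites have energy $\varepsilon$ except the solute, which has $\varepsilon_P=\varepsilon-\delta$.

**Result 3.** *For all $J,\delta>0$, the first-shell amplitude has exactly one zero $E_*$ below $E_1$. The LP reaches it when*

$$N=\frac{(\omega_c-E_*)(\varepsilon+nJ-E_*)}{g^2N_{rep}}-\frac{\delta}{\varepsilon_P-E_*}. \tag{8}$$

*At every larger $g$, the inverted amplitude obeys*

$$0<c_{\rm A1}<N_e^{-1/2},\qquad N_e=NN_{rep}. \tag{9}$$

*For a chain, up to corrections exponentially small in $N$,*

$$E_*=\varepsilon_P-J-\frac{J^2}{\delta+J}. \tag{10}$$

*For an infinite chain with $J<0$, a zero below the solvent band exists if and only if $\delta>2|J|$. It lies on the MP side, and Eqs. (8) and (10) apply to it on long chains.*

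These formulas can be compared with Ref. [4] by hand. We use its values $\delta=0.161$ eV, $\omega_c=\varepsilon=12.498$ eV and $\lambda=0.005$ a.u., with $N_{rep}=1$. We assume point transition dipoles of 1 a.u., which gives $g=0.065$ eV.

| Chain | $J$ (eV) | Critical $N$ | Behavior reported in Ref. [4] |
|---|---|---|---|
| H-aggregate, 5 Å | 0.032 | about 8 | LP inverts as $N$ grows |
| H-aggregate, 6 Å | 0.019 | below 3 | LP is already aligned in short chains |
| J-aggregate, 6 Å | −0.037 | about 8 | MP inverts as $N$ grows |

The comparison is qualitative, since those chains are open, but all three behaviors follow without fitting.

The inversion also has a mechanical consequence. If $J\propto\ell^{-3}$ for a P–A1 distance $\ell$, the Hellmann–Feynman theorem gives the excitonic pair force $6Jc_{\rm P}c_{\rm A1}/\ell$. In the LP of an H-aggregate $c_{\rm P}>0$, so this force turns from attractive to repulsive exactly at the threshold (8).

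*Magnitude in the Thermodynamic Limit –* Equation (9) agrees with the $N_{rep}^{-1/2}$ dependence found in Ref. [4] at fixed $N$. It also shows that the inverted shell does not escape dilution by the solvent, even with a single solute. Equation (4) gives the same $N_e^{-1/2}$ scaling for correlated clusters.

The proposed change of polarizability can be tested directly. For observables $A,A'$ of one cluster and $L=H-E_0$, the exact response is

$$\chi^{\rm cav}_{AA'}(z)=\langle\Psi|A(L-z)^{-1}A'+A'(L+z)^{-1}A|\Psi\rangle .$$

**Result 4.** *At any fixed off-resonant $z$ with $\operatorname{Im}z\ne0$, $\chi^{\rm cav}_{AA'}(z)$ differs from its cavity-free value by $O(\lambda\|A\|\|A'\|)$.*

For $t_{rs}=0$, every nonreal $z$ is off resonance with $\zeta=|\operatorname{Im}z|$. At any fixed spectral resolution, the polarizability of the shell under a local probe then converges to the bare one, on both sides of the inversion. This extends the local-probe limit of Ref. [11] to interacting, anharmonic molecules and finite frequencies. A probe acting on the entire ensemble is a different observable and remains screened [11].

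*Disorder and Cavity Tuning –* Result 1 holds for each realization of disorder. Molecules without Coulomb coupling to the aggregate cannot move $\omega_*$, and they enter Eq. (5) only through $\bar\alpha(\omega_*)$. For example, if uniaxial solvent molecules dominate $\bar\alpha$, orienting them isotropically instead of along the field triples the critical concentration. Disorder within the shell does move the antiresonance, as quantified by Eq. (7).

The LP threshold is linear in $\omega_c^2$ and has no extremum at the solvent resonance. This accounts for the frequency scan of Ref. [4]. A cavity tuned near the solute gives an aligned shell already at very small coupling, while each shift to the blue postpones the inversion to a higher concentration.

*Conclusion –* A solvation shell inverts when a polariton sweeps through an antiresonance of the bare aggregate. We have proved this for correlated and disordered clusters and derived the threshold, the branch and the size of the effect. The sign change survives the thermodynamic limit, but its amplitude is diluted over all molecules and leaves the local polarizability unchanged. Our treatment assumes one lossless mode, fixed nuclei, zero temperature, and gapped clusters that interact with each other only by excitation transfer. It does not address mechanisms based on collectively degenerate orbitals [12] or thermally populated vibrational polaritons [13].

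---

# Supplemental Information

## I. Ground-state estimates

We write $F=\omega_cq-\lambda D$, $Q_r=1-|0\rangle\langle0|_r$ and $\|\varphi\|_+^2=\langle\varphi|(L+1)\varphi\rangle$. The matter Hamiltonian is $H_m$. Constants $C$ depend only on the parameters listed in Result 1, and $\lambda$ is assumed small in terms of them.

In the eigenbasis of $D$, $H$ is a finite set of shifted oscillators plus a constant matrix. Its spectrum is discrete and its eigenvectors are Schwartz functions of $q$, which justifies the commutators below. We will construct a Hopfield operator [14] and control its error by a local estimate in the spirit of the pull-through method [15].

### A. Energy bound

Since $V_{rs}=Q_rV_{rs}Q_s$ and $\|V_{rs}\|=\|t_{rs}\|$, we have $H_m\ge(\Delta-\kappa)\sum_rQ_r$. The uncoupled ground state, used as a trial state, gives $E_0\le(\omega_c+K\bar d^2)/2$. Therefore

$$\|p\varphi\|^2+\|F\varphi\|^2+\sum_r\|Q_r\varphi\|^2\le C\|\varphi\|_+^2. \tag{S1}$$

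Let $T_r$ act on cluster $r$, with $\langle0|T_r|0\rangle=0$ and $\|T_r\|\le C$. Then

$$\Big\|\lambda\sum_rT_r\varphi\Big\|\le C\|\varphi\|_+. \tag{S2}$$

To see this, write $T_r=T_rQ_r+S_r$ with $S_r=Q_rT_r(1-Q_r)$. Cauchy–Schwarz and (S1) bound $\sum_rT_rQ_r\varphi$ by $C\sqrt M\|\varphi\|_+$. The same bound holds for $S^\dagger\varphi$, where $S=\sum_rS_r$. Finally,

$$\|S\varphi\|^2=\|S^\dagger\varphi\|^2+\sum_r\langle\varphi|[S_r^\dagger,S_r]\varphi\rangle\le CM\|\varphi\|_+^2 .$$

Taking $T_r=d_r$ also gives $\|q\varphi\|\le C\|\varphi\|_+$.

### B. Excitation of a single cluster

For every $r$,

$$\|Q_r\Psi\|_++\|Q_rF\Psi\|\le C\lambda. \tag{S3}$$

Write $H=h_r+H'+W+U$, where $H'$ is the Hamiltonian without cluster $r$ and

$$W=-\lambda d_rF'+\tfrac12\lambda^2d_r^2,\qquad U=\sum_s(V_{rs}+V_{sr}).$$

Here $F'=F+\lambda d_r$ does not act on cluster $r$. The product of $|0\rangle_r$ and a ground state of $H'$ shows that $E_0\le\inf H'+\lambda^2\bar d^2/2$.

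Let $m=\max_s\|Q_s\Psi\|$. By (S1), both $W\Psi$ and $W(1-Q_r)\Psi$ have norm at most $C\lambda$. Also $Q_rU=Q_rU(1-Q_r)=\sum_sV_{rs}$, so $\|Q_rU\Psi\|\le\kappa m$. The identity $\langle Q_r\Psi|L\Psi\rangle=0$ now yields

$$(\Delta-\lambda^2\bar d^2/2)\|Q_r\Psi\|\le C\lambda+\kappa m.$$

Maximizing over $r$ gives $m\le C\lambda$. It follows that

$$\langle Q_r\Psi|LQ_r\Psi\rangle=-\langle Q_r\Psi|(W+U)(1-Q_r)\Psi\rangle\le C\lambda^2 .$$

This bounds the first term of (S3). The second follows from (S1) and $\|[Q_r,F]\|\le2\lambda\bar d$.

## II. Polaritons and local response

### A. Equations of motion

For a one-exciton vector $v=(v_r)$, define $X^\dagger(v)=\sum_r|v_r\rangle\langle0|_r$, its adjoint $X(v)$, and $|v|_1=\sum_r\|v_r\|$. Direct commutation gives

$$[H_m,X^\dagger(v)]=X^\dagger(\mathsf hv)+\sum_{r\ne s}R_{rs},\qquad R_{rs}=-|t_{rs}v_s\rangle\langle0|_r\,Q_s-|v_s\rangle\langle0|_s\,V_{rs}.$$

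The remainders obey $R_{rs}=Q_rR_{rs}Q_s$ and $\|R_{rs}\|\le2\|t_{rs}\|\|v_s\|$. For an operator $T$ on cluster $r$,

$$[\tfrac12F^2,T]=-\lambda[d_r,T]F+\tfrac12\lambda^2[d_r,[d_r,T]]. \tag{S4}$$

With (S1) and (S3), these identities imply the norm estimate

$$(L-z)X^\dagger(w)\Psi=X^\dagger\big((\mathsf h-z)w\big)\Psi+O(\lambda|w|_1). \tag{S5}$$

We also need the next order. For $T$ on cluster $r$, put $\tilde T=T-\langle0|T|0\rangle$. Since $\tilde T=\tilde TQ_r+Q_r\tilde T(1-Q_r)$, Eq. (S3) gives

$$|\langle\varphi|\tilde TF\Psi\rangle|\le C\|T\|(\lambda\|\varphi\|+\|Q_r\varphi\|). \tag{S6}$$

Now let $A=\sum_rA_r$ be a sum of real cluster observables with zero ground-state means. Set

$$w^\pm=(\mathsf h\mp\Omega)^{-1}A|0\rangle,\qquad Y_A=X^\dagger(w^+)-X(w^-).$$

Then $[H_m,Y_A]-\Omega Y_A$ equals $A-\sum_rQ_rA_rQ_r$, plus the remainders $R_{rs}$ for $w^+$ and their adjoints for $w^-$. Moreover, $\langle0|[D,Y_A]|0\rangle=\chi_A(\Omega)$. We bound $Q_rA_rQ_r$ and the remainders by (S3), and apply (S4) and (S6) to each cluster term of $Y_A$. The result is

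$$\big|\langle\varphi|(L-\Omega)Y_A\Psi\rangle-\langle\varphi|A\Psi\rangle+\lambda\chi_A(\Omega)\langle\varphi|F\Psi\rangle\big|\le C\lambda\sum_sb_s\,e_s(\varphi), \tag{S7}$$

where

$$b_s=\|A_s\|+\|w_s^+\|+\|w_s^-\|,\qquad e_s(\varphi)=\lambda\|\varphi\|+\|Q_s\varphi\|+\sum_r\|t_{rs}\|\|Q_r\varphi\|.$$

### B. Construction of the polariton

Take $A=D$. The off-resonance condition gives $b_s\le C$, and (S1) gives $\sum_se_s(\varphi)\le C\sqrt M\|\varphi\|_+$. Define

$$B^\dagger=\lambda Y_D+\frac{\omega_c}{\Omega}q-i\frac{\omega_c}{\Omega^2}p.$$

We evaluate $(L-\Omega)B^\dagger\Psi$ with (S7), using $[H,q]=-ip$, $[H,ip]=-\omega_cF$ and $\lambda D=\omega_cq-F$. The terms in $q$ and $p$ cancel. The coefficient of $F\Psi$ is $\omega_c^2/\Omega^2-1-\lambda^2\alpha(\Omega)$, which vanishes by Eq. (3). Hence

$$|\langle\varphi|(L-\Omega)B^\dagger\Psi\rangle|\le C\lambda^2\sqrt M\,\|\varphi\|_+\le C\lambda\|\varphi\|_+. \tag{S8}$$

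Replacing $\Omega$ by $-\Omega$ turns $B^\dagger$ into $-B$, so the same bound holds for $(L+\Omega)B\Psi$. Choosing $\varphi=B\Psi$ gives $\|B\Psi\|\le C\lambda$.

By (S3), every single-cluster expectation value in $\Psi$ is within $O(\lambda)$ of its bare value. Since $\|w^+\|^2-\|w^-\|^2=\alpha'(\Omega)\ge0$, we obtain

$$\|B^\dagger\Psi\|^2=\langle[B,B^\dagger]\rangle+O(\lambda^2)=\mathcal Z^{-1}+O(\lambda),$$

$$\langle\Psi|FB^\dagger\Psi\rangle=\langle[F,B^\dagger]\rangle+O(\lambda)=\frac{\omega_c^2}{\Omega^2}-\lambda^2\alpha(\Omega)+O(\lambda)=1+O(\lambda).$$

Here $2\omega_c^2/\Omega^3\le\mathcal Z^{-1}\le C$.

Let $\Pi$ be the spectral projector of $L$ onto $[\Omega-\zeta/2,\Omega+\zeta/2]$. Equation (S8) states that $\|(L+1)^{-1/2}(L-\Omega)B^\dagger\Psi\|\le C\lambda$. By the spectral theorem, both $(1-\Pi)B^\dagger\Psi$ and $(L-\Omega)\Pi B^\dagger\Psi$ are $O(\lambda)$. In addition, (S1)–(S3) give

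$$Q_rB^\dagger\Psi=B^\dagger Q_r\Psi+[Q_r,B^\dagger]\Psi=O(\lambda).$$

The state $\Phi=\Pi B^\dagger\Psi/\|\Pi B^\dagger\Psi\|$ is orthogonal to $\Psi$ and therefore satisfies

$$\|(L-\Omega)\Phi\|\le C\lambda,\qquad\|Q_r\Phi\|\le C\lambda,\qquad\langle\Phi|F\Psi\rangle=\sqrt{\mathcal Z}+O(\lambda). \tag{S9}$$

### C. Local transition amplitudes (Result 1)

Let $\mu$ be the supremum of $\|\Pi X^\dagger(v)\Psi\|$ over $|v|_1\le1$. For such $v$, the vector $w=(\mathsf h-\Omega)^{-1}v$ has $|w|_1\le1/\zeta$, because the resolvent is symmetric. Applying $\Pi$ to (S5) and using $\|\Pi(L-\Omega)\|\le\zeta/2$ gives $\mu\le\mu/2+C\lambda$. Thus $\mu\le C\lambda$.

Let $A$ act on one cluster, with $\|A\|\le1$. Since $\Phi\perp\Psi$, we may subtract its bare mean. In (S7) with $\varphi=\Phi$, we have $\sum_sb_s\le C$ and $e_s(\Phi)\le C\lambda$, so the right side is $O(\lambda^2)$.

The bound on $\mu$ and (S3) give $\|\Pi Y_A\Psi\|\le C\lambda$. The first term on the left of (S7) is then

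$$\langle(L-\Omega)\Phi|\Pi Y_A\Psi\rangle=O(\lambda^2).$$

Hence $\langle\Phi|A\Psi\rangle=\lambda\chi_A(\Omega)\langle\Phi|F\Psi\rangle+O(\lambda^2)$, and (S9) yields Eq. (4). ∎

### D. Local polarizability (Result 4)

Adding constants to $A$ or $A'$ leaves the response unchanged, so we remove their bare means and normalize them. Put $a=A|0\rangle$ and $w=(\mathsf h-z)^{-1}A'|0\rangle$. By (S3), $A\Psi=X^\dagger(a)\Psi+O(\lambda)$, and likewise for $A'$. Equation (S5) then gives

$$(L-z)^{-1}A'\Psi=X^\dagger(w)\Psi+O(\lambda/|\operatorname{Im}z|).$$

We have $X(a)\Psi=O(\lambda)$, and $[X(a),X^\dagger(w)]$ is a single-cluster operator with bare mean $\langle a|w\rangle$. At fixed $z$, therefore,

$$\langle\Psi|A(L-z)^{-1}A'|\Psi\rangle=\langle a|w\rangle+O(\lambda).$$

The leading term is the cavity-free expression. The second term of the response follows by replacing $z$ with $-z$ and exchanging $A$ and $A'$. ∎

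## III. TC–Kasha model

Each branch of Eq. (6) lies between consecutive bright exciton levels, where $g^Ty$ increases with $E$. Below the lowest bright level $E_1$, $g^Ty$ is positive. When all $g_i$ are scaled up from zero, the LP thus decreases strictly from $\min(\omega_c,E_1)$ and passes every lower energy once.

### A. Arbitrary geometry (Result 2)

Cramer's rule, followed by elimination of the pivot $g_I$, gives

$$y_I(E)=g_I\frac{\det(\mathsf m-E)}{\det(\mathsf h-E)},\qquad \mathsf m_{ij}=\mathsf h_{ij}-\frac{g_iJ_{Ij}}{g_I}\quad(i,j\ne I).$$

Write $\mathsf m=\operatorname{diag}(\varepsilon_j)+\mathsf u$. The absolute row sums of $\mathsf u$ are at most $k$, and $\mathsf u_{PP}=-J_{IP}g_P/g_I$.

Since $\delta>2k$, the disc $|E-\varepsilon_P|\le k$ is disjoint from all discs $|E-\varepsilon_j|\le k$ with $j\ne P$. By Gershgorin's theorem it contains exactly one eigenvalue $E_*$, counted with multiplicity. This eigenvalue is real because $\mathsf m$ is real. All others have real part at least $\varepsilon_P+\delta-k$.

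Let $\mathsf m'$ be $\mathsf m$ without row and column $P$. The Schur complement gives

$$E_*=\varepsilon_P+\mathsf u_{PP}-\sum_{i,j\ne P}\mathsf u_{Pi}[(\mathsf m'-E_*)^{-1}]_{ij}\mathsf u_{jP}.$$

By the Neumann series, the inverse has row-sum norm at most $1/(\delta-2k)$. The last term is therefore bounded by $\beta$.

The same argument applied to $\mathsf h$ gives a single eigenvalue $E_1$ below $\varepsilon_P+\delta-k$, with $|E_1-\varepsilon_P|\le\beta$. The hypothesis on $J_{IP}$ ensures $E_*\ne E_1$. Since $y_I>0$ as $E\to-\infty$, and both the zero and the pole are simple, $y_I$ is negative precisely between them. ∎

### B. Periodic aggregates (Result 3)

We use the Koster–Slater impurity construction [16]. Label the solute 0 and a neighbor 1. Let $G$ be the resolvent of the perfect lattice and $u=1/(\varepsilon+nJ-E)$. Equation (6) becomes $y_j=gu+\delta G_{j0}y_0$, so

$$y_0=\frac{gu}{1-\delta G_{00}},\qquad y_1=gu\,\frac{1-\delta(G_{00}-G_{10})}{1-\delta G_{00}},\qquad\sum_jy_j=u(Ng+\delta y_0). \tag{S10}$$

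Let $n\gamma_l$ be the eigenvalues of the adjacency matrix. They satisfy $\gamma_l\le1$ and $\sum_l\gamma_l=0$. Because all sites and all neighbors are equivalent,

$$G_{00}=\frac1N\sum_l\frac{1}{\varepsilon+nJ\gamma_l-E},\qquad G_{10}=\frac1N\sum_l\frac{\gamma_l}{\varepsilon+nJ\gamma_l-E}.$$

Take $J>0$ and $E$ below the band. Subtracting $\gamma_l/(\varepsilon-E)$ from each term shows that $G_{10}<0$. Both $G_{00}$ and $G_{00}-G_{10}$ increase strictly from zero as $E$ rises from $-\infty$.

The level $E_1$ is the solution of $\delta G_{00}=1$, which exists because $G_{00}$ diverges at the lowest band level. At that energy $\delta(G_{00}-G_{10})>1$. Hence $y_1$ has exactly one zero $E_*<E_1$.

At $E_*$ all neighbors have zero amplitude, so $y_0=g/(\varepsilon_P-E_*)$. Inserting the last identity of (S10) into Eq. (6) gives Eq. (8).

For $E<E_*$, we have $y_0>0$ and $0<y_1<gu$. By Cauchy–Schwarz and (S10),

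$$y^Ty\ge\frac1N\Big(\sum_jy_j\Big)^2>Ng^2u^2 .$$

The normalization in Eq. (6) then gives Eq. (9).

For an infinite chain with either sign of $J$, define $x$ by $x+1/x=(\varepsilon-E)/J$ and $|x|<1$. Below the band, $x$ has the sign of $J$, and

$$G_{j0}=\frac{(-x)^{|j|}}{J(1/x-x)},\qquad G_{00}-G_{10}=\frac{x}{J(1-x)}.$$

The condition $\delta(G_{00}-G_{10})=1$ gives $x=J/(\delta+J)$, which is Eq. (10). This value is admissible for every $J>0$, and for $J<0$ exactly when $\delta>2|J|$. In the latter case $G_{10}>0$, so $\delta G_{00}>1$ at the zero and $E_*>E_1$. The derivation of Eq. (8) did not use the sign of $J$.

On a ring, $G_{j0}$ is the sum of the infinite-chain expression over the images $j+lN$. This changes $G_{00}$ and $G_{10}$, and hence the simple zero $E_*$, by $O(|x|^{N-1})$. ∎
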